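\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=2.5cm,left=2.3cm,right=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gp}{\nabla_p}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}\sigma}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Sp}{(\partial B_\vr)^+}

\begin{document}

\title[Optimal regularity for the nonlinear thin obstacle problem]
{A short proof of the optimal regularity for the nonlinear thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbatiello, Andreucci and Spadaro proved that solutions of the boundary thin obstacle
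problem for a class of convex non-quadratic energies are $C^{1,1/2}$ in every dimension.
We give a short proof of their theorem which uses no frequency function, doubling condition,
blow-up or epiperimetric inequality. A comparison with the linear problem yields every
H\"older exponent below $1/2$. The endpoint then follows from the Weiss energies of
homogeneity $\kappa<3/2$, by letting $\kappa$ tend to $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity of the solutions to the boundary thin obstacle problem
\begin{equation}\label{min}
\min_{u\in\mathcal A_g}\ \int_{B_1^+} f(\nabla u)\dx .
\end{equation}
Here $n\ge2$, $B_\vr(x_0)\subset\R^n$ is the open ball of radius $\vr$ and center $x_0$
(omitted when $x_0=0$), and the superscripts $+$ and $\prime$ on a set denote its
intersections with $\{x_n>0\}$ and $\{x_n=0\}$. The assumptions are those of \cite{AAS}:
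\begin{itemize}
\item $\mathcal A_g$ consists of the Lipschitz functions on $B_1^+$ which are nonnegative on
$B_1'$ and agree on $(\partial B_1)^+$ with a given $g\in C^2(\R^n)$, where $g\ge0$ on
$\{x_n=0\}$;
\item $f(p)=h(|p|)$, where $h\in C^2(\R)$ and
\begin{equation}\label{h}
h(0)=h'(0)=0,\qquad h''(t)=1+O(t)\quad\text{as }t\to0^+;
\end{equation}
\item for each $M>0$ there is $\lambda(M)>0$ such that
\begin{equation}\label{ell}
\Gp^2f(p)\,\xi\cdot\xi\ge\lambda(M)|\xi|^2\qquad\text{for } |p|\le M,\ \xi\in\R^n .
\end{equation}
\end{itemize}
The model cases are the Dirichlet energy, $h(t)=t^2/2$, and the area, $h(t)=\sqrt{1+t^2}-1$.
By convexity, $u\in\mathcal A_g$ solves \eqref{min} if and only if it is a weak solution of
\begin{equation}\label{sys}
\begin{cases}
\diver\big(\Gp f(\nabla u)\big)=0 &\text{in }B_1^+,\\[2pt]
u\ge0,\quad \Gp f(\nabla u)\cdot e_n\le0,\quad u\,\Gp f(\nabla u)\cdot e_n=0&\text{on }B_1'.
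\end{cases}
\end{equation}

\subsection{Previous results}
For the Dirichlet energy, Athanasopoulos and Caffarelli \cite{AC} showed that solutions are
$C^{1,1/2}$ up to $B_1'$. The example $\operatorname{Re}(x_1+ix_n)^{3/2}$ shows that this is
sharp. Almgren's frequency function was brought into the subject in \cite{ACS}, and Garofalo and
Petrosyan \cite{GP} found an equivalent one-parameter family of monotonicity formulas of
Weiss type \cite{We}.

\medskip

For nonlinear operators, Frehse \cite{Fr} proved the continuity of the tangential derivatives,
and Di Fazio and Spadaro \cite{DS} obtained $C^{1,\alpha}$ regularity for some $\alpha>0$.
The exponent $1/2$ was reached for the area functional by Focardi and Spadaro \cite{FS}, through
the theory of two-valued minimal graphs of Simon and Wickramasekera \cite{SW} (see \cite{St}
for a recent approach to that theory). For the whole class \eqref{min} it is due to Abbatiello,
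Andreucci and Spadaro \cite{AAS}, who adapt the method of \cite{SW}. They rely on
scale-invariant Schauder and $W^{2,2}$ estimates at the free boundary to show that a nonlinear
frequency is almost monotone under a doubling condition. They then study blow-ups, and treat the
scales where doubling fails by a second compactness argument, based on the absence of
homogeneous solutions of degree in $(3/2,2)$.

\medskip

Other rough perturbations of the linear problem have been handled by proving an almost optimal
estimate first and removing the loss afterwards. For the second step, Caffarelli, De Silva and
Savin \cite{CDS} use a frequency formula (rough obstacles), R\"uland and Shi \cite{RS} use
linearization and an epiperimetric inequality (H\"older coefficients), and Jeon and Petrosyan
\cite{JP} use a truncated frequency and an epiperimetric inequality (almost minimizers).
By \cite{DS}, solutions of \eqref{min} are locally almost minimizers, so the machinery of
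\cite{JP} offers another route to their optimal growth.

\subsection{Main result: optimal regularity}
We give a short proof of the main theorem of \cite{AAS}.

\begin{theorem}\label{main}
If $u$ solves \eqref{min}, then $u\in C^{1,1/2}_\loc(B_1^+\cup B_1')$.
\end{theorem}

Like \cite{AAS}, we start from the $C^{1,\alpha}$ theorem of \cite{DS} and from the theory of the
linear problem, of which we need only the estimate of \cite{AC}. Everything else that we quote
is textbook elliptic theory, and no result of \cite{AAS} is used.

The proof has two steps. In Section \ref{s:almost} we compare $u$, near a free boundary point,
with the solution of the linear problem having the same boundary values. This improves any
H\"older exponent of $\nabla u$ below $1/2$, so that all such exponents are attained.
In Section \ref{s:opt} we consider the Weiss energies $W_\kappa$ of homogeneity $\kappa\le3/2$.
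The nonlinearity contributes only cubic errors to their derivatives, and the single exponent
$2/5$ makes these errors integrable, uniformly in $\kappa$. The higher exponents are needed only
to know that $W_\kappa(0^+)=0$ for $\kappa<3/2$, so the growth of the corresponding constants is
harmless. Letting $\kappa\uparrow3/2$ gives a lower bound on $W_{3/2}$, which integrates to the
optimal decay. We never divide by a norm of $u$, and for this reason doubling plays no role.

The two-step scheme is that of \cite{CDS,RS,JP}. The comparison is the classical freezing
method, applied to thin obstacles in \cite{JP}. The energies $W_\kappa$ come from \cite{We,GP},
and in \cite{JP} the whole family is used to derive a frequency formula. The simplification
offered here is that the limit $\kappa\uparrow3/2$ gives the endpoint directly.

\section{Preliminary estimates}

Throughout, $u$ is a solution of \eqref{min} and $L$ is its Lipschitz constant. The letter $C$
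and the symbol $O(\cdot)$ stand for bounds which may depend on $n$, $f$, $u$, on a fixed radius
$R<1$ and on the H\"older exponent in use. They never depend on the center or the radius of the
small balls we consider. We write $[\,\cdot\,]_{\gamma,E}$ for the $\gamma$-H\"older seminorm on $E$.

\subsection{Known estimates}
The first result is \cite[Theorem 1.1(ii)]{DS}, in the local form of \cite[Section 2]{DS}.
It requires $\Gp f$ to be $C^1$ and to satisfy \eqref{ell}, and \eqref{h} ensures that
$f\in C^2(\R^n)$.

\begin{theorem}[Di Fazio--Spadaro]\label{t:DS}
There is $\alpha\in(0,1)$ such that $u\in C^{1,\alpha}_\loc(B_1^+\cup B_1')$.
\end{theorem}

The second is the estimate for the Laplacian \cite{AC}; see also \cite[Chapter 9]{PSU}.

\begin{theorem}[Athanasopoulos--Caffarelli]\label{t:AC}
Let $v\in H^1(B_1^+)$ minimize the Dirichlet energy among the functions which are nonnegative on
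$B_1'$ and have the same trace as $v$ on $(\partial B_1)^+$. Then
$\|v\|_{C^{1,1/2}(\overline{B_{1/2}^+})}\le C(n)\|v\|_{L^2(B_1^+)}$.
\end{theorem}

We also recall two standard interior facts. First, by difference quotients, a $C^1$ weak
solution $U$ of $\diver(\Gp f(\nabla U))=0$ in an open set belongs to $H^2_\loc$, and each
derivative $w=\partial_kU$ solves $\diver(A\nabla w)=0$ with $A=\Gp^2f(\nabla U)$. Second, let $A$
be bounded, uniformly elliptic and uniformly continuous in $B_d(z)$, with $d\le1$. Then every
weak solution of $\diver(A\nabla w)=0$ in $B_d(z)$ satisfies, for each $\gamma\in(0,1)$,
\begin{equation}\label{int}
\sup_{B_{d/2}(z)}|w|+d^\gamma[w]_{\gamma,B_{d/2}(z)}
\le C\Big(d^{-n}\int_{B_d(z)}w^2\dx\Big)^{1/2},
\end{equation}
where $C$ depends only on $n$, $\gamma$, the ellipticity bounds and the modulus of continuity of
$A$. This is \cite[Theorem 3.8]{HL} combined with Caccioppoli's inequality and scaling.

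\subsection{The free boundary}
Integrating \eqref{h} we obtain
\begin{equation}\label{quad}
|\Gp f(p)-p|\le C|p|^2,\qquad \big|2f(p)-|p|^2\big|\le C|p|^3\qquad\text{for }|p|\le L .
\end{equation}
Moreover, $\Gp f(p)$ is a positive multiple of $p$, with a factor depending only on $|p|$.

Let $\Lambda_u:=\{u=0\}\cap B_1'$ be the contact set, and let the free boundary $\Gamma_u$ be its
relative boundary in $B_1'$. By Theorem \ref{t:DS} the boundary conditions in \eqref{sys} hold
pointwise. Since the points of $\Lambda_u$ are minima of $u|_{B_1'}$, we get
\begin{equation}\label{alt}
u=\partial_1u=\dots=\partial_{n-1}u=0\ \text{ on }\Lambda_u,\qquad
\partial_nu=\Gp f(\nabla u)\cdot e_n=0\ \text{ on }B_1'\setminus\Lambda_u .
\end{equation}
By continuity, both $u$ and $\nabla u$ vanish on $\Gamma_u$.

We shall apply the divergence theorem on half-balls to fields which are continuous up to the
boundary and have bounded distributional divergence. This is justified by mollifying on
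slightly smaller half-balls.

\subsection{From decay to regularity}
For $\gamma\in(0,1)$, we say that $u$ has \emph{decay of order $\gamma$} if for every $R\in(0,1)$
there is $C$ such that
\begin{equation}\label{decay}
\int_{B_\vr^+(x_0)}|\nabla u|^2\dx\le C\vr^{n+2\gamma}
\qquad\text{for all }x_0\in\Gamma_u\cap B_R,\ 0<\vr\le1-R .
\end{equation}
As $u$ is Lipschitz, it is enough to check this for $\vr$ below a threshold independent of $x_0$.
The next lemma is the usual reflection argument, which also concludes the proof in \cite{AAS}.

\begin{lemma}\label{l:reg}
If $u$ has decay of order $\gamma\in(0,1)$, then $u\in C^{1,\gamma}_\loc(B_1^+\cup B_1')$.
\end{lemma}

\begin{proof}
Fix $R<1$ and put $\vr_0:=(1-R)/3$. For $z\in B_R^+\cup B_R'$ let
$d=d(z):=\min\{\vr_0,\dist(z,\Gamma_u)\}$, and suppose that $d>0$.

The set $B_d'(z)$ is connected (possibly empty) and misses $\Gamma_u$, so it is either contained
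in $\Lambda_u$ or disjoint from it. Extend $u$ from $B_d^+(z)$ to $B_d(z)$ by odd reflection across
$\{x_n=0\}$ in the first case, and by even reflection in the second. By \eqref{alt} the extension
$U$ is $C^1$. The field $\Gp f(\nabla U)$ is thus continuous and, $f$ being radial, it is
divergence free on both sides of $\{x_n=0\}$. Hence it is divergence free in $B_d(z)$.

By \eqref{ell} and Theorem \ref{t:DS}, the ellipticity bounds and the modulus of continuity of
$\Gp^2f(\nabla U)$ are independent of $z$. Furthermore,
\[
\int_{B_d(z)}|\nabla U|^2\dx\le2\int_{B_d^+(z)}|\nabla u|^2\dx\le Cd^{\,n+2\gamma}.
\]
Indeed, this is clear if $d=\vr_0$. Otherwise $B_d(z)\subset B_{2d}(x_0)$ for some
$x_0\in\Gamma_u\cap B_{R+\vr_0}$, and we use \eqref{decay} with $R+\vr_0$ in place of $R$.
Applying \eqref{int} to the derivatives of $U$, we find
\begin{equation}\label{near}
|\nabla u(z)|\le Cd(z)^\gamma,\qquad
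|\nabla u(y)-\nabla u(z)|\le C|y-z|^\gamma\quad\text{if }|y-z|<d(z)/2,
\end{equation}
for $y,z\in B_R^+\cup B_R'$. This also holds when $d(z)=0$, since then $z\in\Gamma_u$.
Finally, if $|y-z|\ge d(z)/2$, then $d(y)$ and $d(z)$ are at most $3|y-z|$, and the first
inequality in \eqref{near} gives $|\nabla u(y)|+|\nabla u(z)|\le C|y-z|^\gamma$.
\end{proof}

\section{Almost optimal regularity}\label{s:almost}

Here we improve the exponent of Theorem \ref{t:DS} by comparison with the linear problem.

\begin{proposition}\label{p:improve}
Let $\gamma\in(0,1/2)$, and set
\[
\delta:=\frac{\gamma^2}{n},\qquad \gamma':=\frac{\gamma+\delta}{1+2\delta}.
\]
If $u\in C^{1,\gamma}_\loc(B_1^+\cup B_1')$, then $u\in C^{1,\gamma'}_\loc(B_1^+\cup B_1')$.
\end{proposition}

\begin{proof}
Fix $R<1$, $x_0\in\Gamma_u\cap B_R$ and $0<\vr\le(1-R)/2$. On $\overline{B_1^+}$ define
\[
u_\vr(x):=\vr^{-1-\gamma}u(x_0+\vr x),\qquad
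F_\vr:=\vr^{-\gamma}\,\Gp f(\vr^\gamma\nabla u_\vr).
\]
Since $u$ and $\nabla u$ vanish at $x_0$, we have $\|u_\vr\|_{C^{1,\gamma}(\overline{B_1^+})}\le C$.
Hence $|F_\vr-\nabla u_\vr|\le C\vr^\gamma$ by \eqref{quad}.

Let $v\in H^1(B_1^+)$ minimize the Dirichlet energy among the functions which are nonnegative on
$B_1'$ and equal to $u_\vr$ on $(\partial B_1)^+$. By \eqref{sys} and by the minimality of $v$,
respectively,
\begin{gather*}
\int_{B_1^+}F_\vr\cdot\nabla(v-u_\vr)\dx=-\int_{B_1'}v\,F_\vr\cdot e_n\dx'\ge0,\\
\int_{B_1^+}\nabla v\cdot\nabla(u_\vr-v)\dx\ge0 .
\end{gather*}
Adding these inequalities, we see that $G:=\nabla v-\nabla u_\vr$ satisfies
$\int_{B_1^+}|G|^2\le\int_{B_1^+}(F_\vr-\nabla u_\vr)\cdot G$. Therefore
\[
\|G\|_{L^2(B_1^+)}\le C\vr^\gamma .
\]
Poincar\'e's inequality for $v-u_\vr$ now gives $\|v\|_{L^2(B_1^+)}\le C$. By Theorem \ref{t:AC},
$[\nabla v]_{1/2,B_{1/2}^+}\le C$, and so also $[G]_{\gamma,B_{1/2}^+}\le C$.

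Let $x\in\overline{B_{1/2}^+}$ and $\tau:=\vr^{\gamma/n}\le 1$. We compare $G(x)$ with the average
of $G$ on $B_\tau(x)\cap B_{1/2}^+$, a set of measure at least $c(n)\tau^n$, and obtain
\[
|G(x)|\le C\tau^\gamma+C\tau^{-n/2}\|G\|_{L^2(B_1^+)}
\le C\vr^{\delta}+C\vr^{\gamma/2}\le C\vr^\delta .
\]
Because $\nabla u_\vr(0)=0$, it follows that
\[
|\nabla u_\vr(x)|\le|\nabla v(x)-\nabla v(0)|+|G(x)|+|G(0)|\le C\big(|x|^{1/2}+\vr^\delta\big).
\]
We use this for $|x|\le\vr^{2\delta}/2$ and scale back. With $s:=\vr^{1+2\delta}/2$, we get
\[
|\nabla u|\le C\vr^{\gamma+\delta}\le Cs^{\gamma'}\qquad\text{in }B_s^+(x_0).
\]
Thus $u$ has decay of order $\gamma'$, and Lemma \ref{l:reg} applies.
\end{proof}

\begin{corollary}\label{c:almost}
We have $u\in C^{1,\gamma}_\loc(B_1^+\cup B_1')$ for every $\gamma\in(0,1/2)$.
\end{corollary}

\begin{proof}
Start from $\gamma_0:=\min\{\alpha,1/4\}$, given by Theorem \ref{t:DS}, and iterate
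Proposition \ref{p:improve}. The resulting exponents satisfy
$\frac12-\gamma_{k+1}=(\frac12-\gamma_k)/(1+2\gamma_k^2/n)$, so they increase to $1/2$.
\end{proof}

\section{Proof of the optimal $C^{1,1/2}$ regularity}\label{s:opt}

Fix $R<1$ and $x_0\in\Gamma_u\cap B_R$, and translate coordinates so that $x_0=0$. For
$0<\vr\le\vr_0:=(1-R)/2$ consider the $C^1$ functions
\[
D(\vr):=2\vr^{2-n}\int_{B_\vr^+}f(\nabla u)\dx,\qquad
H(\vr):=\vr^{1-n}\int_{\Sp}u^2\ds .
\]
Corollary \ref{c:almost} with $\gamma=2/5$ gives
\begin{equation}\label{25}
|\nabla u(x)|\le C|x|^{2/5},\qquad|u(x)|\le C|x|^{7/5}\qquad\text{for } x\in\overline{B_{\vr_0}^+}.
\end{equation}
Every constant in this section is determined by $n$, $f$, $L$, $R$ and the constant in \eqref{25}.
We first show that the Green and Rellich identities of the linear problem hold up to an error
of order higher than $\vr^3$.

\begin{lemma}\label{l:id}
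For $0<\vr\le\vr_0$,
\begin{align}
\vr H'(\vr)&=2\vr^{1-n}\int_{\Sp}u\,(x\cdot\nabla u)\ds=2D(\vr)+O(\vr^{16/5}),\label{H'}\\
\vr D'(\vr)&=2\vr^{1-n}\int_{\Sp}(x\cdot\nabla u)^2\ds+O(\vr^{16/5}).\label{D'}
\end{align}
\end{lemma}

\begin{proof}
Write $F:=\Gp f(\nabla u)$ and $f=f(\nabla u)$. Since $u\in H^2_\loc(B_{\vr_0}^+)$ and $\diver F=0$,
\[
\diver(uF)=F\cdot\nabla u,\qquad
\diver\big(fx-(x\cdot\nabla u)F\big)=nf-F\cdot\nabla u .
\]
Both fields are continuous on $\overline{B_\vr^+}$, and by \eqref{alt} their $n$-th components
vanish on $B_\vr'$. The divergence theorem yields
\begin{align}
\int_{B_\vr^+}F\cdot\nabla u\dx&=\frac1\vr\int_{\Sp}u\,(x\cdot F)\ds,\label{green}\\
\int_{B_\vr^+}(nf-F\cdot\nabla u)\dx
&=\vr\int_{\Sp}f\ds-\frac1\vr\int_{\Sp}(x\cdot\nabla u)(x\cdot F)\ds .\label{rellich}
\end{align}
By \eqref{quad} and \eqref{25}, on $\overline{B_\vr^+}$ we have
\begin{equation}\label{err}
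F-\nabla u=O(\vr^{4/5}),\qquad 2f-F\cdot\nabla u=O(\vr^{6/5}).
\end{equation}
The first equality in \eqref{H'} is a direct differentiation. The second follows from
\eqref{green}, \eqref{err} and \eqref{25}. Next, by \eqref{rellich},
\begin{align*}
\vr D'(\vr)&=(2-n)D(\vr)+2\vr^{3-n}\int_{\Sp}f\ds\\
&=2\vr^{2-n}\int_{B_\vr^+}(2f-F\cdot\nabla u)\dx
+2\vr^{1-n}\int_{\Sp}(x\cdot\nabla u)(x\cdot F)\ds ,
\end{align*}
and \eqref{D'} follows from \eqref{err} and \eqref{25}.
\end{proof}

\begin{proposition}\label{p:opt}
We have $D(\vr)\le C\vr^3$ for $0<\vr\le\vr_0$.
\end{proposition}

\begin{proof}
For $\kappa\in[1,3/2]$ consider the Weiss energy
\[
W_\kappa(\vr):=\vr^{-2\kappa}\big(D(\vr)-\kappa H(\vr)\big).
\]
By Lemma \ref{l:id},
\begin{align*}
\vr^{1+2\kappa}W_\kappa'(\vr)&=\vr D'-\kappa\vr H'-2\kappa D+2\kappa^2H\\
&=2\vr^{1-n}\int_{\Sp}(x\cdot\nabla u-\kappa u)^2\ds+O(\vr^{16/5}).
\end{align*}
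Since $1+2\kappa\le4$ and $\vr\le1$, we deduce that
\begin{equation}\label{W'}
W_\kappa'(\vr)\ge-C\vr^{-4/5},\qquad\text{with $C$ independent of $\kappa$.}
\end{equation}

Let $\kappa<3/2$ and choose $\gamma\in(\kappa-1,1/2)$. By Corollary \ref{c:almost}, the ratio
$(D+H)/\vr^{2+2\gamma}$ stays bounded as $\vr\to0$, whence $W_\kappa(0^+)=0$. Integrating
\eqref{W'} on $(0,\vr)$ gives $W_\kappa(\vr)\ge-C\vr^{1/5}$, again with $C$ independent of $\kappa$.
We now keep $\vr$ fixed and let $\kappa\uparrow3/2$:
\[
W_{3/2}(\vr)\ge-C\vr^{1/5}.
\]
Together with \eqref{H'}, this implies
\begin{equation}\label{Hmon}
\big(\vr^{-3}H(\vr)\big)'=\frac2\vr\,W_{3/2}(\vr)+O(\vr^{-4/5})\ge-C\vr^{-4/5}.
\end{equation}
Finally we integrate \eqref{W'}, with $\kappa=3/2$, and \eqref{Hmon} on $(\vr,\vr_0)$, and obtain
\[
\frac{D(\vr)}{\vr^3}=W_{3/2}(\vr)+\frac32\,\frac{H(\vr)}{\vr^3}
\le W_{3/2}(\vr_0)+\frac32\,\frac{H(\vr_0)}{\vr_0^3}+C
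=\frac{D(\vr_0)}{\vr_0^3}+C\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{h} and \eqref{ell}, $2f(p)\ge\lambda(L)|p|^2$ for $|p|\le L$. Proposition \ref{p:opt}
therefore gives
\[
\int_{B_\vr^+(x_0)}|\nabla u|^2\dx\le C\vr^{n+1}
\qquad\text{for all }x_0\in\Gamma_u\cap B_R,\ 0<\vr\le\vr_0 .
\]
Since $R<1$ is arbitrary, $u$ has decay of order $1/2$, and Lemma \ref{l:reg} shows that
$u\in C^{1,1/2}_\loc(B_1^+\cup B_1')$.
\end{proof}

\end{document}
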